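\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\swapnumbers
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}

\providecommand{\R}{\mathbb{R}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\Sph}{\mathbb{S}}
\providecommand{\uhp}{\mathbb{H}}
\providecommand{\cS}{\overline{\Sigma}}
\providecommand{\gr}{\mathcal{G}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Morse index of the Chen--Gackstatter surfaces of every genus}
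\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each integer $p \geq 0$ there is a complete minimal surface $\Sigma_p$ in $\R^3$ of genus $p$ with a single Enneper end and total curvature $-4\pi(p+1)$, the least in absolute value that a nonflat orientable surface of this genus can have. These surfaces are due to Enneper, Chen and Gackstatter, and do Esp\'irito-Santo in low genus and to Sato and to Weber and Wolf in general. We prove for all $p$ that $\Sigma_p$ has Morse index $2p+1$ and nullity $3$. We deduce that $\Sigma_p$ is isolated, modulo similarities, among all complete one-ended minimal surfaces of the same genus and total curvature, symmetric or not. The proof reduces the problem to a quadratic form in the boundary data of a mixed Dirichlet--Neumann problem on a half plane, whose sign we determine without solving the period problem.
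\end{abstract}

\maketitle

\section{Introduction}

In \cite{CG} Chen and Gackstatter attached one and two handles to Enneper's surface and so produced the first complete minimal surfaces in $\R^3$ with finite total curvature and positive genus. By the Jorge--Meeks formula \cite{JM}, a complete nonflat orientable minimal surface of genus $p$ has total absolute curvature at least $4\pi(p+1)$, and their examples attain this bound. Do Esp\'irito-Santo \cite{ES} found an example of genus three, Thayer \cite{Thayer} found many more numerically, and Sato \cite{Sato} and Weber and Wolf \cite{WW} proved existence in every genus.

\begin{theorem}[\cite{CG, ES, Sato, WW}]
\label{existence}
For each integer $p \geq 0$ there exist $A>0$ and real numbers $t_0 < t_1 < \dots < t_{2p}$, with $t_{2p-j} = -t_j$ for all $j$, such that on the compact Riemann surface $\cS$ of genus $p$ defined by
\begin{equation*}
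  g^2 = G(z) := A \prod_{j=0}^{2p} (z-t_j)^{(-1)^j}
\end{equation*}
all periods of
\begin{equation*}
  \Phi := (\phi_1, \phi_2, 1) \, dz,
  \qquad
  \phi_1 := \tfrac{1}{2}(g^{-1} - g),
  \quad
  \phi_2 := \tfrac{i}{2}(g^{-1} + g),
\end{equation*}
are purely imaginary.
\end{theorem}

Write $q_\infty$ for the point of $\cS$ over $z=\infty$. For any data as in \ref{existence} the map $X := \Re \int \Phi$ is a complete minimal immersion of $\cS \setminus \{q_\infty\}$, whose Gauss map $g$ has degree $p+1$. We call it a \emph{Chen--Gackstatter surface} of genus $p$ and denote it by $\Sigma_p$; in particular $\Sigma_0$ is Enneper's surface. Our results hold for every such set of data, so uniqueness of the data plays no role. We seek the Morse index $\ind(\Sigma_p)$, which is finite by \cite{FC}, and the nullity $\nul(\Sigma_p)$, meaning the dimension of the space of bounded Jacobi fields.

Exact values of the index in positive genus are scarce. Nayatani \cite{Nayatani} and Morabito \cite{Morabito} showed that the Costa--Hoffman--Meeks surface of genus $p$ has index $2p+3$. The deformations of the Costa surface and the L\'opez Klein bottle were recently treated in \cite{Matinpour} and \cite{TGM} respectively. In other ambient spaces we mention the computations \cite{KW} for the Lawson surfaces $\xi_{p,1}$ and \cite{Wiygul} for quotients of the Karcher saddle towers. In each of these cases either the underlying Riemann surface is a torus or the order of the symmetry group grows with the genus. By contrast, the construction of $\Sigma_p$ imposes only eight symmetries, whatever the genus, and the surface is specified by a transcendental system of $p$ equations. A general expression for the index in terms of the inertia of a period form is given in \cite{Period}, but for any particular surface this inertia still has to be determined.

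As far as we know, the index of $\Sigma_p$ has not been computed for any $p \geq 2$. The known values, together with the general estimates of Chodosh and Maximo and of Ejiri and Micallef, read as follows.

\begin{theorem}[by \cite{MR}, {\cite[\S1]{CM}}, and {\cite[Theorem 3.2]{EM}}]
\label{known}
We have $\ind(\Sigma_0) = 1$ and $\ind(\Sigma_1) = 3$, and for $p \geq 2$
\begin{equation*}
  \tfrac{2}{3}p + 1 \leq \ind(\Sigma_p) \leq 6p+1.
\end{equation*}
\end{theorem}

We determine the index and nullity in every genus. The proof does not use \ref{known}.

\begin{theorem}[Index and nullity]
\label{main}
For each integer $p \geq 0$
\begin{equation*}
  \ind(\Sigma_p) = 2p+1
  \quad \mbox{and} \quad
  \nul(\Sigma_p) = 3.
\end{equation*}
In particular every bounded Jacobi field on $\Sigma_p$ is induced by a translation.
\end{theorem}

The upper bound in \ref{main} is proved in Section \ref{fundamentals}. Two planes of symmetry cut $\Sigma_p$ into four discs, and, as in \cite{MR} and \cite[\S7]{CM}, the problem splits into four boundary value problems on one of them. Only the Neumann problem contributes to the index, and we bound its contribution by counting branch points of the Gauss map.

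The lower bound occupies Section \ref{lower} and is the main task. We build a test function for each infinitesimal displacement of the $2p+1$ points $t_j$. Starting from the comparison of Ejiri and Micallef \cite{EM} between the second variations of area and energy, we bound its second variation by a sum of residues. The residue theorem converts this sum into a sum of squares plus a quadratic form in the boundary data of a mixed Dirichlet--Neumann problem for the flat Laplacian. A reduction to the boundary data of a mixed problem is also used by Wiygul \cite{Wiygul}, who decides the resulting sign by Fourier series. In our setting the boundary arcs are not explicitly known, and the sign comes instead from the maximum principle and planar topology. The latter argument is of the kind behind the total positivity of planar response matrices \cite{CIM, Fomin}. The period conditions enter only through the fact that the coordinate $X_1$ solves the mixed problem.

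\begin{remark}
The inequality of \cite{CM} allows a surface with one end of multiplicity three to have index three in genus two or three. By \ref{main} the Chen--Gackstatter surfaces of these genera have index five and seven. More generally $\ind(\Sigma_p) = 2d-1$, where $d=p+1$ is the degree of the Gauss map. This is the value found in \cite[Corollary 15]{MR} when all branch values lie on one great circle, but our proof uses no such hypothesis.
\end{remark}

Our second result concerns the set $\mathcal{M}_p$ of all complete conformal minimal immersions $X' : S \setminus \{q\} \to \R^3$ of total curvature $-4\pi(p+1)$, where $S$ is a compact Riemann surface of genus $p \geq 1$. By \cite{JM} and \cite{Schoen} this set contains every complete orientable minimal surface of that genus and total curvature. For each member $\partial X'$ has a pole of order four at $q$, and we topologize $\mathcal{M}_p$ by convergence of the pointed surfaces $(S,q)$ together with the forms $\partial X'$. L\'opez \cite{Lopez} showed that every member of $\mathcal{M}_1$ is similar to $\Sigma_1$. We obtain the local version of this statement in every genus.

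\begin{theorem}[Local rigidity]
\label{rigidity}
For each integer $p \geq 1$ every member of $\mathcal{M}_p$ sufficiently close to $\Sigma_p$ is the image of $\Sigma_p$ under a similarity of $\R^3$.
\end{theorem}

Section \ref{rigid} derives \ref{rigidity} from the nullity statement in \ref{main}. The principle that bounded Jacobi fields control the moduli space is familiar from the work of P\'erez and Ros \cite{PR} on surfaces with embedded ends.

\section{Basic definitions and spectral analysis on a fundamental quarter}
\label{fundamentals}

In this section we record the elementary properties of the data in \ref{existence} and prove that $\ind(\Sigma_p) + \nul(\Sigma_p) \leq 2p+4$.

\subsection*{Conventions}
We fix $p$ and data as in \ref{existence}. We write $z = x+iy$ and $\uhp := \{y > 0\}$, and we denote by $q_j$ the point of $\cS$ over $t_j$. The dot product on $\C^3$ is complex bilinear, while $\abs{\cdot}$ is the Hermitian norm. Arguments and fractional powers take their principal values. A real function on a subset of $\C$ is called \emph{even} if it is invariant under $z \mapsto \overline{z}$.

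\subsection*{Enneper--Weierstrass data}
The function $G$ satisfies $G(-z) = -G(z)$, and its zeros and poles interlace. Hence
\begin{equation}
\label{partial_fractions}
  G(z) = Az - \sum_{j \text{ odd}} \frac{m_j}{z-t_j}
  \quad \mbox{with all } m_j > 0.
\end{equation}
In particular $G(\uhp) \subseteq \uhp$, and $G' > 0$ on $\R$ away from the poles. So $G'$ has exactly $p$ zeros in $\uhp$, counted with multiplicity. Setting $t_{2p+1} := +\infty$, we define
\begin{equation}
  J_i := (t_{2i}, t_{2i+1}) \quad (0 \leq i \leq p),
  \qquad
  E := \R \setminus \bigcup_{i=0}^p J_i,
  \qquad
  D := \C \setminus E.
\end{equation}
In the interior of $E$ we have $G<0$, while on each $J_i$ the function $G$ increases from $0$ to $\infty$. We let $c_i$ be the point of $J_i$ where $G=1$, and we set
\begin{equation}
  b := c_p.
\end{equation}
Then $G(-b) = -1$ and $-b < t_0 \leq t_{2p} < b$.

Choosing the root $g = \sqrt{G}$ with positive real part, we regard $D$, and so also $\uhp$, as a subset of $\cS$. On $\uhp$ we have $0 < \arg g < \pi/2$. At each $q_j$ and at $q_\infty$ the function $g$ has a simple zero or a simple pole. The unit normal is
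\begin{equation}
  N = (N_1,N_2,N_3) = \frac{(2 \Re g, \; 2 \Im g, \; \abs{g}^2-1)}{1+\abs{g}^2}.
\end{equation}

\subsection*{Symmetries}
We will use the maps
\begin{equation}
  \sigma_1(z,g) := (\overline{z}, -\overline{g}),
  \qquad
  \sigma_2(z,g) := (\overline{z}, \overline{g}),
  \qquad
  \rho(z,g) := (-z, ig)
\end{equation}
of $\cS$. The involutions $\sigma_1$ and $\sigma_2$ commute, and $\sigma_k$ reverses $N_k$ and preserves the other two components of $N$. Their product is the sheet exchange $\iota(z,g) := (z,-g)$. The fixed set of $\sigma_1$ is the boundary of $D$ in $\cS$, and the closure of $\uhp$ in $\cS$ is a fundamental domain for $\langle \sigma_1, \sigma_2 \rangle$. The automorphism $\rho$ satisfies
\begin{equation}
\label{rho}
  \rho(q_j) = q_{2p-j}
  \quad \mbox{and} \quad
  \phi_1 \circ \rho = -\phi_2.
\end{equation}

\subsection*{Jacobi form}
Let $\gamma$ be the pullback under $N$ of the round metric on $\Sph^2$. The second variation of area is the conformally invariant form
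\begin{equation}
  Q(u) := \int_{\cS} \left( \abs{du}_\gamma^2 - 2u^2 \right) dA_\gamma,
\end{equation}
which is continuous on $H^1(\cS)$. The eigenfunctions of $-\Delta_\gamma$ in $H^1(\cS)$ are smooth on $\cS$. By \cite{FC} and \cite{MR}, $\ind(\Sigma_p)$ is the index of $Q$ on $H^1(\cS)$, that is the number of eigenvalues of $-\Delta_\gamma$ below $2$, and the bounded Jacobi fields are precisely the eigenfunctions with eigenvalue $2$. These include $N_1$, $N_2$, and $N_3$, so
\begin{equation}
\label{nul_at_least}
  \nul(\Sigma_p) \geq 3.
\end{equation}

\subsection*{Quarter index and nullity}
For signs $\epsilon_1, \epsilon_2$ let $\mathcal{E}^{\epsilon_1 \epsilon_2}$ be the span of the eigenfunctions $u$ of $-\Delta_\gamma$ which have eigenvalue at most $2$ and satisfy $u \circ \sigma_k = \epsilon_k u$ for $k=1,2$. These are the eigenfunctions on $\uhp$ with a Neumann ($+$) or Dirichlet ($-$) condition, prescribed by $\epsilon_1$ on $E$ and by $\epsilon_2$ on the intervals $J_i$.

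\begin{proposition}
\label{upper}
We have
\begin{equation*}
  \mathcal{E}^{-+} = \R N_1,
  \qquad
  \mathcal{E}^{+-} = \R N_2,
  \qquad
  \mathcal{E}^{--} = \{0\},
  \qquad
  \dim \mathcal{E}^{++} \leq 2p+2.
\end{equation*}
In particular $\ind(\Sigma_p) + \nul(\Sigma_p) \leq 2p+4$.
\end{proposition}

\begin{proof}
Since $N_1$ and $N_2$ are positive on $\uhp$, each spans the first eigenspace of its own boundary value problem. This gives the first two equalities. A nonzero element of $\mathcal{E}^{--}$, restricted to $\uhp$, would minimize the Rayleigh quotient of the $(-,+)$ problem and so be a multiple of $N_1$. This is impossible, because $N_1$ does not vanish on $J_0$.

Let $\mathcal{E}_0$ consist of those $u \in \mathcal{E}^{++}$ such that, at each zero $z_0 \in \uhp$ of $G'$, of order $m$ say, we have $\partial_z^k u(z_0) = 0$ for $1 \leq k \leq m$. These are $2p$ real conditions, so it suffices to show that $\dim \mathcal{E}_0 \leq 2$.

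Let $u \in \mathcal{E}_0$, and near such a zero set $\zeta := z-z_0$. There $\gamma$ is a smooth positive multiple of $\abs{\zeta}^{2m} \abs{d\zeta}^2$, and $\Delta_\gamma u$ is bounded, so $u_{\zeta \overline{\zeta}} = O(\abs{\zeta}^{2m})$. The Taylor polynomial of $u$ of degree $m+1$ is therefore harmonic. It follows that $u_\zeta$ is a constant multiple of $\zeta^m$ plus a smooth function vanishing to order $m+1$. Hence $u_\zeta / \zeta^m$, and with it $\abs{du}_\gamma^2$, is bounded and has bounded first derivatives in the coordinate $\zeta$. By symmetry the same holds at every branch point of $N$.

Now integrate the Bochner formula
\begin{equation*}
  \tfrac{1}{2} \Delta_\gamma \abs{du}_\gamma^2
  =
  \abs{\nabla^2 u}_\gamma^2 + \langle du, d\Delta_\gamma u \rangle_\gamma + \abs{du}_\gamma^2
\end{equation*}
over the complement of small discs about the branch points. The boundary terms are conformally invariant, and by the preceding paragraph they tend to zero with the radii. Writing $u = \sum_{0 \leq \lambda \leq 2} u_\lambda$ with $-\Delta_\gamma u_\lambda = \lambda u_\lambda$, we obtain
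\begin{equation*}
  \int_{\cS} \abs*{\nabla^2 u - \tfrac{1}{2} (\Delta_\gamma u) \gamma}_\gamma^2 \, dA_\gamma
  =
  \sum_{0 \leq \lambda \leq 2} \frac{\lambda(\lambda-2)}{2} \int_{\cS} u_\lambda^2 \, dA_\gamma
  \leq 0.
\end{equation*}
Thus $u = u_0 + u_2$ with $u_0$ constant and $\nabla^2 u_2 = -u_2 \gamma$. The local solutions of this equation on $\Sph^2$ are the linear functions, so $u_2$ is a linear combination of $N_1$, $N_2$, $N_3$. By its parity it is a multiple of $N_3$, and so $\dim \mathcal{E}_0 \leq 2$.
\end{proof}

\section{Lower bound on the index}
\label{lower}

In view of \ref{nul_at_least} and \ref{upper}, to prove \ref{main} we need a space of dimension $2p+1$ on which $Q$ is negative definite. This section constructs one.

\subsection*{Reduction to residues}
We define on $\cS$ the meromorphic functions
\begin{equation}
\label{n_and_M}
  n = (n_1,n_2,n_3) := \frac{(\phi_1,\phi_2,1)}{b^2-z^2},
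  \qquad
  M := \frac{1}{n_1} = \frac{2(z^2-b^2)}{g-g^{-1}}.
\end{equation}
(The factor $b^2-z^2$ is chosen so that \ref{M_sign} below holds.) Note that $n \cdot n = 0$ and $n \cdot N = 0$, and that $n$ has a simple pole at each $q_j$.

The next identity is a form of the comparison between the second variations of area and energy in \cite{EM}. Its integrand is written in an arbitrary holomorphic coordinate $\zeta = \zeta_1 + i\zeta_2$, with the Euclidean gradient and area element.

\begin{lemma}
\label{area_energy}
For every smooth $V : \cS \to \R^3$
\begin{equation*}
  Q(V \cdot N)
  =
  \int_{\cS} \left( \abs{\nabla V}^2 - \frac{8 \abs{V_\zeta \cdot n}^2}{\abs{n}^2} \right).
\end{equation*}
\end{lemma}

\begin{proof}
Let $e_k$ be the unit vector in the direction of $\partial_k X$, and set $V_{kl} := \partial_k V \cdot e_l$. Since $n$ is a multiple of $e_1 - ie_2$, the subtracted term equals $(V_{11}-V_{22})^2 + (V_{12}+V_{21})^2$. The integrand is therefore
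\begin{equation*}
  (\partial_1 V \cdot N)^2 + (\partial_2 V \cdot N)^2 + 2(V_{11}V_{22} - V_{12}V_{21})
  =
  \frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}
  \abs{\partial_1(X+\varepsilon V) \times \partial_2(X+\varepsilon V)}.
\end{equation*}
If $V$ vanishes near $q_\infty$, the integral is the second variation of area along $V$, which equals $Q(V \cdot N)$ because $X$ is minimal. Such $V$ are dense in $H^1(\cS;\R^3)$, on which both sides are continuous.
\end{proof}

\begin{lemma}
\label{residue_bound}
Let $\tau = (\tau_0,\dots,\tau_{2p}) \in \R^{2p+1}$, and let $V : \cS \setminus \{q_0,\dots,q_{2p}\} \to \R^3$ be a harmonic map such that $V + \tau_j \Re n$ extends harmonically across $q_j$ for each $j$. Then $V \cdot N$ extends smoothly to $\cS$, and
\begin{equation*}
  Q(V \cdot N) \leq 2\pi \sum_{j=0}^{2p} \tau_j \Re \Res_{q_j} (n \cdot 2\partial V).
\end{equation*}
\end{lemma}

\begin{proof}
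Choose small disjoint coordinate discs about the $q_j$ and a smooth real function $\chi$, supported in their union, which equals $\tau_j$ near $q_j$. Set $T := \Re n$ and $\widetilde{V} := V + \chi T$. Then $\widetilde{V}$ is smooth on $\cS$ and $\widetilde{V} \cdot N = V \cdot N$, so we may apply \ref{area_energy} to $\widetilde{V}$. On each disc write $V = \Re \mathcal{V}$ with $\mathcal{V}$ meromorphic, so that $d\mathcal{V} = 2\partial V$. Let $\Theta$ denote the sum over $j$ in the statement.

The function $\Delta \widetilde{V} = 2 \nabla\chi \cdot \nabla T + T \Delta \chi$ is supported in annuli about the $q_j$. Two integrations by parts give
\begin{equation*}
  \int \abs{\nabla \widetilde{V}}^2
  =
  \int \abs{\nabla \chi}^2 \abs{T}^2
  +
  \int \nabla \chi \cdot \sum_{k=1}^3 (T_k \nabla V_k - V_k \nabla T_k).
\end{equation*}
The last vector field is divergence free on each punctured disc. By the Cauchy--Riemann equations its outward flux through a circle about $q_j$ is $\Im \oint n \cdot d\mathcal{V} = 2\pi \Re \Res_{q_j}(n \cdot d\mathcal{V})$. The last integral therefore equals $-2\pi\Theta$.

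Next, from $n \cdot n = 0$ we get $n' \cdot n = 0$ and $T \cdot n = \abs{T}^2 = \abs{n}^2/2$. Hence on the discs $2\widetilde{V}_\zeta \cdot n = \mathcal{V}' \cdot n + \chi_\zeta \abs{n}^2$, and so
\begin{equation*}
  \frac{8 \abs{\widetilde{V}_\zeta \cdot n}^2}{\abs{n}^2}
  \geq
  4 \Re \big( \chi_{\overline{\zeta}} \, \mathcal{V}' \cdot n \big) + \abs{\nabla \chi}^2 \abs{T}^2.
\end{equation*}
Off the discs the left-hand side is nonnegative. By Stokes' theorem the first term on the right integrates to $-4\pi\Theta$. Altogether $Q(V \cdot N) \leq -2\pi\Theta + 4\pi\Theta$.
\end{proof}

\subsection*{Reduction to the real line}
The function $M$ satisfies $M \circ \iota = -M$ and is imaginary over $E$. It has simple zeros at the $q_j$ and at the two points over $-b$, simple poles at the points over $c_0, \dots, c_{p-1}$, and a triple pole at $q_\infty$, and it has no other zeros or poles. Its residues on $D$ are
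\begin{equation}
\label{mu}
  \mu_i := \Res_{z=c_i} M = \frac{2(c_i^2-b^2)}{G'(c_i)} < 0
  \qquad (0 \leq i \leq p-1).
\end{equation}
From now on the indices $i$ and $k$ range over $\{0,\dots,p-1\}$.

For a domain $U \subseteq D$ which is symmetric about $\R$ and contains the $c_i$, we write $\gr_U(z,\xi)$ for its Green's function, with singularity $-\log \abs{z-\xi}$. Differentiating in the real direction, we set
\begin{equation}
  P_k^U(z) := \partial_\xi \gr_U(z,\xi) \big|_{\xi = c_k}.
\end{equation}
This function is even, and it differs from $\Re (z-c_k)^{-1}$ by a harmonic function on $U$. For the two domains we will use, every boundary point, including $\infty$, is regular. So $\gr_U(\cdot,c_k)$ tends to zero at every boundary point, and by Harnack's inequality so does $P_k^U$.

For $\beta \in \R^p$ we define
\begin{equation}
\label{R_def}
  w_\beta := \sum_k \beta_k \mu_k P_k^D,
  \qquad
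  R(\beta) := \sum_i \beta_i \mu_i \, \partial_x (w_\beta - \beta_i \Re M)(c_i),
\end{equation}
noting that $w_\beta - \beta_i \Re M$ is harmonic near $c_i$. Thus $w_\beta$ solves the mixed problem on $\uhp$, Dirichlet on $E$ and Neumann on the rest of $\R$, with prescribed poles at the $c_i$. We extend it to $\cS$ by odd reflection under $\sigma_1$. The extension is harmonic away from the points over $c_0,\dots,c_{p-1}$ and is odd under $\iota$.

We now define the test functions. The function $n_1^2$ is a real rational function of $z$ with a simple pole at each $t_j$; call its residue there $r_j \neq 0$. Given $\tau \in \R^{2p+1}$, we set
\begin{equation}
\label{test_def}
\begin{gathered}
  s := -\sum_{j=0}^{2p} \tau_j r_j,
  \qquad
  \psi(z) := \frac{s}{z+b} + \sum_{j=0}^{2p} \frac{\tau_j r_j}{z-t_j},
  \qquad
  \beta_i := \psi(c_i),
  \\
  f_\tau := w_\beta - \Re(\psi M),
\end{gathered}
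\end{equation}
all of which depend linearly on $\tau$, and we define the quadratic form
\begin{equation}
\label{S_def}
  S(\tau) := 4b^2 s^2 + \sum_i \mu_i^2 \psi'(c_i)^2 + 2R(\beta).
\end{equation}

\begin{lemma}
\label{residue_sum}
The function $f_\tau$ is harmonic on $\cS \setminus \{q_0,\dots,q_{2p}\}$, the function $f_\tau + \tau_j \Re n_1$ extends harmonically across $q_j$, and
\begin{equation*}
  \sum_{j=0}^{2p} \tau_j \Res_{q_j} (2 n_1 \partial f_\tau) = -S(\tau).
\end{equation*}
\end{lemma}

\begin{proof}
By the choice of $s$ we have $\psi = O(\abs{z}^{-2})$ at infinity, so $\psi M$ is regular at $q_\infty$. It is regular over $-b$ as well, since $M$ vanishes there. By the choice of $\beta$ the poles of $w_\beta$ and $\Re(\psi M)$ cancel at $c_i \in D$, and by oddness they also cancel at $\iota(c_i)$. The rational function
\begin{equation*}
  v := \psi M^2
\end{equation*}
of $z$ takes the value $\tau_j$ at $t_j$, so $\psi M - \tau_j n_1 = (v-\tau_j) n_1$ is holomorphic at $q_j$. This proves the first two assertions.

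Set $\omega := 2\partial w_\beta$. Then
\begin{equation*}
  2 n_1 \partial f_\tau
  =
  n_1 \omega - n_1 \, d(v n_1)
  =
  \left( n_1 \omega - \tfrac{1}{2} n_1^2 \, dv \right) - \tfrac{1}{2} d\psi.
\end{equation*}
The form $d\psi$ has no residues. The form in parentheses has at most a simple pole at $q_j$, because $dv$ vanishes there as a form on $\cS$. Multiplying it by $v$, we find
\begin{equation*}
  \tau_j \Res_{q_j} (2 n_1 \partial f_\tau) = \Res_{q_j} \eta,
  \qquad
  \eta := \psi \left( M\omega - \tfrac{1}{2} dv \right).
\end{equation*}
The form $\eta$ is invariant under $\iota$, so it descends to the $z$-sphere, and $\Res_{q_j} \eta = 2\Res_{z=t_j} \eta$. It is regular at infinity, since $\psi M$, $\omega$, $\psi$, and $v$ are all regular at $q_\infty$. Its only other possible poles are $-b$ and the $c_i$.

At $-b$ the form $\psi M \omega$ is regular. Since $G(-b) = -1$, we have $M^2 = -4b^2(z+b)^2 + O(\abs{z+b}^3)$, and so
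\begin{equation*}
  \Res_{z=-b} \eta = -\tfrac{1}{2} s \, v'(-b) = 2b^2 s^2.
\end{equation*}
Near $c_i \in D$ write $\omega = \beta_i \, dM + dh_i$, where $h_i$ is holomorphic with real part $w_\beta - \beta_i \Re M$. As this real part is even, $h_i'(c_i)$ is its $x$-derivative at $c_i$. Then
\begin{equation*}
  \eta = \psi M \, dh_i - \tfrac{1}{2} \psi \, d\big( (\psi-\beta_i) M^2 \big),
\end{equation*}
and the second term has the same residue as $\frac{1}{2}(\psi-\beta_i) M^2 \, d\psi$. Therefore
\begin{equation*}
  \Res_{z=c_i} \eta = \beta_i \mu_i h_i'(c_i) + \tfrac{1}{2} \mu_i^2 \psi'(c_i)^2.
\end{equation*}
The residues at $-b$ and the $c_i$ thus add up to $S(\tau)/2$, and the residue theorem on the $z$-sphere gives the claim.
\end{proof}

It remains to determine the sign of $R$. The period conditions have not yet been used in any essential way.

\subsection*{The first coordinate function}
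Since $\phi_1$ is imaginary over $E$, the function $X_1$ is constant on the part of $\cS$ over each component of $E$. The period of $\phi_1 \, dz$ along the cycle over a bounded interval $J_i$ is the real number $2\int_{J_i} \phi_1 \, dx$, which vanishes by \ref{existence}. So these constants all agree, and after a translation we assume that they are zero. Then $X_1|_D$ is even and harmonic, and it extends continuously to $\C$ with
\begin{equation}
\label{X1_props}
  X_1|_E = 0
  \quad \mbox{and} \quad
  \partial_x X_1(c_i) = \phi_1(c_i) = 0.
\end{equation}

On each bounded $J_i$ the function $X_1$ first increases and then decreases, so it is positive there. On $J_p$ it increases up to $b$ and then decreases to $-\infty$, so it has exactly one zero $a$ there, and $a > b$. On $\uhp$ we have $\partial_y X_1 = \frac{1}{2} \Im (g-g^{-1}) > 0$. Finally, as $z \to \infty$ in $D$,
\begin{equation}
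\label{asymptotics}
  X_1 = -\frac{\sqrt{A}}{3} \Re z^{3/2} + O(\abs{z}^{1/2}),
  \qquad
  M = \frac{2}{\sqrt{A}} \, z^{3/2} + O(\abs{z}^{1/2}),
\end{equation}
so $X_1 \to +\infty$ along every vertical line.

Consequently the zero set of $X_1$ in $D$ is a single smooth curve $\Gamma$, symmetric about $\R$, whose upper half is a graph over $[a,\infty)$. The set
\begin{equation}
  \Omega := \{ z \in D \; : \; X_1(z) > 0 \}
\end{equation}
is a symmetric domain with boundary $E \cup \Gamma$. It contains all the $c_i$, and $\Omega \cap \R$ is bounded.

\begin{lemma}
\label{M_sign}
We have $\Re M > 0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $z$ lie in the open first quadrant. Then $g-g^{-1}$ and $z^2-b^2$ lie in $\uhp$, and we set
\begin{equation*}
  \theta := \arg z,
  \qquad
  \vartheta := \arg (g-g^{-1}),
  \qquad
  \varphi := \arg (z^2-b^2),
\end{equation*}
so that $\arg M = \varphi - \vartheta$ by \ref{n_and_M}. From \ref{partial_fractions}, the oddness of $G$, and $G(b)=1$ we obtain
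\begin{equation*}
  \frac{G(z)}{z} = A + \sum_{j \text{ odd}} \frac{m_j}{t_j^2 - z^2},
  \qquad
  \frac{G(z)-1}{z-b} = A + \sum_{j \text{ odd}} \frac{m_j}{(b-t_j)(z-t_j)}.
\end{equation*}
The first expression has nonnegative and the second nonpositive imaginary part. Thus $\arg G \geq \theta$ and $\arg(G-1) \leq \arg(z-b)$. Since $g-g^{-1} = g(1-G^{-1}) = (G-1)/g$ and $1-G^{-1} \in \uhp$, it follows that
\begin{equation}
\label{angles}
  \frac{\theta}{2} \leq \arg g < \vartheta < \arg(G-1) \leq \arg(z-b) < \varphi.
\end{equation}

Now use $z^{3/2}$ as a coordinate on the first quadrant. The derivative of $X_1$ with respect to $\Im z^{3/2}$ is $\frac{1}{3} \Im \big( (g-g^{-1}) z^{-1/2} \big)$, which is positive by \ref{angles}. As $X_1(b) > 0$, the function $X_1$ is positive along the whole curve $\{\Re z^{3/2} = b^{3/2}\}$ in the closed quadrant. The upper half of $\Gamma$ is connected, lies in this quadrant, avoids that curve, and starts at $a > b$. So on it $\Re z^{3/2} > b^{3/2}$, and in particular $\abs{z} > b$. For $z \in \Gamma \cap \uhp$ we conclude that
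\begin{equation*}
  \Re \frac{z^2-b^2}{z^{1/2}} > b^{3/2} - \frac{b^2}{\abs{z}^{1/2}} > 0,
\end{equation*}
whence $\varphi - \theta/2 < \pi/2$. With \ref{angles} this gives $0 < \arg M < \pi/2$. Since $M(a) > 0$ and $\Re M$ is even, the proof is complete.
\end{proof}

We define
\begin{equation}
\label{Z_def}
  Z := \Re M + \frac{6}{A} X_1 - \sum_k \mu_k P_k^\Omega.
\end{equation}
This function is even, harmonic on all of $\Omega$, and continuous on $\overline{\Omega}$. It vanishes on $E$, is positive on $\Gamma$ by \ref{M_sign}, and is $O(\abs{z}^{1/2})$ at infinity by \ref{asymptotics}.

\subsection*{Signs at the critical points}
We will use the maximum principle in the following form.

\begin{lemma}
\label{max_principle}
Let $\Pi$ be either empty or a single point of $\Omega \cap \R$, and let $F$ be even, continuous on $\overline{\Omega} \setminus \Pi$, and harmonic on $\Omega \setminus \Pi$. Let $U$ be a component of $\{F>0\} \cap \Omega \cap \uhp$, and suppose that either $U$ is bounded or $F = o(\abs{z})$ as $z \to \infty$ in $U$. Then $\overline{U}$ meets $\Pi$ or contains a point of $\partial \Omega$ at which $F>0$.
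\end{lemma}

\begin{proof}
Suppose not. Let $\widetilde{F}$ equal $F$ on $\overline{U}$ and on its mirror image in $\R$, and let it vanish elsewhere. A point of $\overline{U}$ at which $F>0$ lies either in $U$ or in $\Omega \cap \R$, and in both cases $\widetilde{F} = F$ near it. So $\widetilde{F}$ is continuous and nonnegative on $\C$ and harmonic where it is positive; hence it is subharmonic. It is $o(\abs{z})$, and it is bounded on $\R$ because $\Omega \cap \R$ is bounded. By the Phragm\'en--Lindel\"of principle in the upper and lower half planes it is bounded on $\C$, and so it is constant. But it vanishes on $E$ and is positive on $U$.
\end{proof}

\begin{lemma}
\label{signs}
We have
\begin{enumerate}
\item $\partial_x Z(c_i) > 0$ for all $i$, and
\item $\kappa_{ik} := -\partial_x P_k^\Omega(c_i) = \kappa_{ki} > 0$ for all $i \neq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry of $\kappa_{ik}$ follows from that of $\gr_\Omega$. Fix $i$, and let $f$ be one of the functions
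\begin{equation*}
  Z, \qquad \gr_\Omega(\cdot,c_k), \qquad -P_k^\Omega,
\end{equation*}
where $k>i$. We claim that
\begin{equation}
\label{claim}
  f(c_i) \geq 0 \quad \Longrightarrow \quad \partial_x f(c_i) > 0.
\end{equation}

Suppose instead that $f(c_i) \geq 0$ and $\partial_x f(c_i) \leq 0$, and set
\begin{equation*}
  F := f - \frac{f(c_i)}{X_1(c_i)} X_1.
\end{equation*}
Then $F \not\equiv 0$, $F \leq f$ on $\Omega$, and $F = f \geq 0$ on $\partial\Omega$. By \ref{X1_props} also $F(c_i) = 0$ and $\partial_x F(c_i) \leq 0$. Since $F$ is even, its leading term at $c_i$ is $C \Re (z-c_i)^m$ for some real $C \neq 0$, with $C<0$ if $m=1$. So there are angles $0 < \alpha_- < \alpha_+ < \pi$ such that $\pm F > 0$ on a short open segment leaving $c_i$ at angle $\alpha_\pm$. Let $U_\pm$ be the component of $\{\pm F > 0\} \cap \Omega \cap \uhp$ containing that segment.

We first show that $U_+$ contains a half disc centered at a real point $\xi > c_i$, where moreover $\xi < c_k$ in the second and third cases. Since $F \leq f = o(\abs{z})$, we may apply \ref{max_principle} to $U_+$.

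If $f=Z$, then $\overline{U_+}$ meets $\Gamma$. As $F>0$ on all of $\Gamma$, the set $U_+$ contains a one-sided neighborhood of the upper half of $\Gamma$, and we take $\xi$ slightly less than $a$. If $f = \gr_\Omega(\cdot,c_k)$, then $c_k \in \overline{U_+}$ and $F>0$ near $c_k$, and we take $\xi$ slightly less than $c_k$. If $f = -P_k^\Omega$, then again $c_k \in \overline{U_+}$. Near $c_k$ we have $F = -\Re \zeta^{-1}$ for a holomorphic coordinate $\zeta$, centered at $c_k$, which is real and increasing on $\R$. So near $c_k$ the set $\{F>0\} \cap \uhp$ is the quadrant $\{\Re \zeta < 0 < \Im \zeta\}$, and once more we take $\xi$ slightly less than $c_k$.

Join $c_i$ to $\xi$ by a simple polygonal arc which lies in $U_+$ apart from its endpoints and which leaves $c_i$ at angle $\alpha_+$. Together with $[c_i,\xi]$ it bounds a Jordan domain $B \subset \uhp$. Since $\alpha_- < \alpha_+$, the segment at angle $\alpha_-$ starts inside $B$. As $U_-$ is connected and does not meet $\partial B$, we have $U_- \subset B$. Thus $U_-$ is bounded and its closure avoids the pole of $f$, if there is one. Since $-F \leq 0$ on $\partial\Omega$, this contradicts \ref{max_principle} for $-F$ and proves \ref{claim}.

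By \ref{max_principle} applied to $-Z$ we have $Z \geq 0$, so \ref{claim} gives (i). For (ii) let $i<k$. The argument just given for the Green's function applies equally with left and right exchanged, and then shows that the $x$-derivative of $\gr_\Omega(\cdot,c_i)$ at $c_k$ is negative. By the symmetry of $\gr_\Omega$ this says that $-P_k^\Omega(c_i) > 0$. Now \ref{claim} with $f = -P_k^\Omega$ gives $\kappa_{ik} > 0$.
\end{proof}

\begin{proposition}
\label{R_positive}
We have $R(\beta) > 0$ for every nonzero $\beta \in \R^p$.
\end{proposition}

\begin{proof}
By \ref{R_def} and \ref{Z_def}, on $\Omega$
\begin{equation*}
  w_\beta - \beta_i \Re M
  =
  \sum_k \beta_k \mu_k (P_k^D - P_k^\Omega)
  + \sum_{k \neq i} (\beta_k - \beta_i) \mu_k P_k^\Omega
  - \beta_i Z + \frac{6\beta_i}{A} X_1.
\end{equation*}
Write $K := \gr_D - \gr_\Omega$, a smooth kernel on $\Omega \times \Omega$. Using \ref{X1_props}, we obtain
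\begin{equation*}
  R(\beta)
  =
  \sum_{i,k} \beta_i \mu_i \, \beta_k \mu_k \, \partial_x \partial_\xi K(c_i,c_k)
  + \sum_{i<k} \mu_i \mu_k \kappa_{ik} (\beta_i - \beta_k)^2
  - \sum_i \mu_i \, \partial_x Z(c_i) \, \beta_i^2.
\end{equation*}
By \ref{mu} and \ref{signs} the second term is nonnegative and the third, with its sign, is positive.

For the first term, recall that by the Dirichlet principle, for $h \in C_c^\infty(\Omega)$ and $U \in \{\Omega, D\}$,
\begin{equation*}
  \iint \gr_U(z,\xi) \, h(z) \, h(\xi)
  =
  \sup_{u \in C_c^\infty(U)} \left( 2\int hu - \frac{1}{2\pi} \int \abs{\nabla u}^2 \right).
\end{equation*}
Since $\Omega \subset D$, it follows that $\iint K(z,\xi) h(z) h(\xi) \geq 0$. Letting $h$ tend to the distribution $\sum_i \beta_i \mu_i \, \partial_x \delta_{c_i}$ shows that the first term is nonnegative too.
\end{proof}

\subsection*{Conclusion}
We first check that $S$ is positive definite. By \ref{S_def} and \ref{R_positive} we have $S(\tau) \geq 0$, and equality forces $s=0$ and $\psi(c_i) = \psi'(c_i) = 0$ for all $i$. In that case $\psi$ has at most $2p+1$ poles. Counting the double zero at infinity, it also has at least $2p+2$ zeros. So $\psi = 0$, and hence $\tau = 0$.

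Given $\tau \in \R^{2p+1}$, define $\widetilde{\tau}$ by $\widetilde{\tau}_j := \tau_{2p-j}$, and set
\begin{equation}
  V_\tau := (f_\tau, \; -f_{\widetilde{\tau}} \circ \rho, \; 0),
  \qquad
  u_\tau := V_\tau \cdot N.
\end{equation}
By \ref{rho} we have $n_1 \circ \rho = -n_2$. With \ref{residue_sum} this shows that $V_\tau$ satisfies the hypotheses of \ref{residue_bound} and that
\begin{equation*}
  n \cdot 2\partial V_\tau = 2 n_1 \partial f_\tau + \rho^* (2 n_1 \partial f_{\widetilde{\tau}}).
\end{equation*}
Since $\rho$ is a biholomorphism taking $q_j$ to $q_{2p-j}$, we conclude from \ref{residue_bound} and \ref{residue_sum} that
\begin{equation}
  Q(u_\tau) \leq -2\pi \big( S(\tau) + S(\widetilde{\tau}) \big) < 0
  \qquad \mbox{for all } \tau \neq 0.
\end{equation}
The map $\tau \mapsto u_\tau$ is linear, so $\ind(\Sigma_p) \geq 2p+1$. By \ref{nul_at_least} and \ref{upper} we then have $\ind(\Sigma_p) = 2p+1$ and $\nul(\Sigma_p) = 3$, which proves \ref{main}.

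\section{Local rigidity}
\label{rigid}

In this section we assume $p \geq 1$ and prove \ref{rigidity}.

\subsection*{Normalization}
We encode a $\C^3$-valued meromorphic form $\Psi$ on a pointed surface $(S,q)$ by
\begin{equation}
  \alpha_2 := \Psi_1 - i\Psi_2,
  \qquad
  \alpha_3 := \Psi_3,
  \qquad
  \alpha_4 := -\Psi_1 - i\Psi_2,
\end{equation}
so that $\Psi \cdot \Psi = \alpha_3^2 - \alpha_2 \alpha_4$. For $\Psi = \Phi$ these forms are $g^{-1} dz$, $dz$, and $g \, dz$, and $\alpha_m$ has a pole of order exactly $m$ at $q_\infty$.

Let $\mathcal{A}$ be the space of triples $(S,q,\Psi)$, where $(S,q)$ ranges over the Teichm\"uller space of pointed surfaces of genus $p$, and each $\alpha_m$ is holomorphic off $q$ with a pole of order at most $m$ at $q$. By the Riemann--Roch theorem $\mathcal{A}$ is a vector bundle over Teichm\"uller space, and in particular a manifold. For triples near $(\cS,q_\infty,\Phi)$ the quotient $\zeta := \alpha_2/\alpha_3$ is a coordinate centered at $q$. We let $\ell(\Psi) \neq 0$ be the coefficient of $\zeta^{-3} d\zeta$ in $\alpha_3$.

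Suppose $X' \in \mathcal{M}_p$ is close to $\Sigma_p$, and let $\Psi := 2\partial X'$. After a small rotation its limiting normal at the end agrees with that of $\Sigma_p$. Then $\alpha_4$ has a pole of order four and $\alpha_3$ a pole of order at most three, so $\alpha_2 = \alpha_3^2/\alpha_4$ has a pole of order at most two. Thus $(S,q,\Psi) \in \mathcal{A}$. A dilation by $r$ and a rotation through angle $\theta$ about the vertical axis multiply $\ell(\Psi)$ by $re^{-2i\theta}$. So after a further similarity close to the identity
\begin{equation}
\label{constraints}
  \Psi \cdot \Psi = 0,
  \qquad
  \Re \Psi \mbox{ has no periods},
  \qquad
  \ell(\Psi) = \ell(\Phi).
\end{equation}
These conditions describe the zero set of a smooth section of a finite-rank vector bundle over an open subset of $\mathcal{A}$. A zero at which the linearization is injective is isolated. Hence \ref{rigidity} follows from the next result.

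\subsection*{Linearization}

\begin{proposition}
If a smooth path $\varepsilon \mapsto (S_\varepsilon, q_\varepsilon, \Psi_\varepsilon)$ in $\mathcal{A}$ passes through $(\cS,q_\infty,\Phi)$ at $\varepsilon=0$ and satisfies \ref{constraints} to first order there, then its velocity at $\varepsilon=0$ vanishes.
\end{proposition}

\begin{proof}
Pull everything back to $\cS$ by a smooth family of diffeomorphisms $\cS \to S_\varepsilon$, starting at the identity, under which the coordinate $\zeta$ is independent of $\varepsilon$ near $q_\infty$. A dot denotes the derivative at $\varepsilon=0$. By the definition of $\zeta$ and the first condition in \ref{constraints}, near $q_\infty$ we have
\begin{equation*}
  \dot{\alpha}_2 = \zeta \dot{\alpha}_3
  \quad \mbox{and} \quad
  \dot{\alpha}_4 = \zeta^{-1} \dot{\alpha}_3.
\end{equation*}
Each $\alpha_m$ has only one pole and so has no residue there. Hence the coefficients of $\zeta^{-2}$, $\zeta^{-1}$, and $\zeta^0$ in $\dot{\alpha}_3/d\zeta$ vanish. The coefficient of $\zeta^{-3}$ vanishes by the third condition in \ref{constraints}. Thus $\dot{\Psi}$ is smooth on all of $\cS$, and by the second condition $\Re \dot{\Psi} = dV$ for some smooth $V : \cS \to \R^3$.

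Away from $q_\infty$ we have $d(X+\varepsilon V) = \Re \Psi_\varepsilon + O(\varepsilon^2)$. So $X+\varepsilon V$ is conformal and harmonic, for the complex structure of $S_\varepsilon$, up to errors of order $\varepsilon^2$. Its mean curvature therefore vanishes to first order, which means that $V \cdot N$ is a bounded Jacobi field. By \ref{main} we may subtract a constant from $V$ to arrange that $V \cdot N = 0$.

Then $V = dX(Y)$ for a smooth vector field $Y$ on $\cS \setminus \{q_\infty\}$. Near $q_\infty$ write $\Phi = \zeta^{-4} H \, d\zeta$, with $H$ holomorphic and nowhere zero. There $d\zeta(Y) = 2\zeta^4 \, V \cdot \overline{H} / \abs{H}^2$, so $Y$ extends smoothly to $\cS$ and vanishes at $q_\infty$. After precomposing our diffeomorphisms with the flow of $-Y$, which fixes $q_\infty$, we have $\Re \dot{\Psi} = 0$.

The metric $\Re \Psi_\varepsilon \cdot \Re \Psi_\varepsilon$ is now stationary at $\varepsilon=0$, and to first order it induces the complex structure of $S_\varepsilon$. So the complex structure is stationary too, and the velocity of the path projects to zero in Teichm\"uller space. Finally, $\Im \Psi_\varepsilon$ is determined by $\Re \Psi_\varepsilon$ and the complex structure, so $\dot{\Psi} = 0$.
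\end{proof}

\end{document}
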